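# Exact critical exponents at the end point of the Berezinskii-Kosterlitz-Thouless phase in triangular spin-crossover systems

Claude

*Autonomous unpublished manuscript*

## Abstract

A frustrated spin-crossover system on the triangular lattice has an intermediate Berezinskii-Kosterlitz-Thouless (BKT) phase. Nishino and Miyashita found by simulation that the elastic interaction makes its low-temperature end point a second-order transition, and they proposed a new universality class with $\nu\simeq1.8$, $\beta\simeq1$ and $\gamma\simeq1.53$. We determine this critical behavior analytically. However weak the interaction is, the BKT phase ends while its correlation exponent has a value $\eta_c>2/9$, rather than at $1/9$. The end points form a line with continuously varying exponents, $\gamma=1$, $\nu=1/(9\eta_c-2)>4$ and $\beta=(4-9\eta_c)/(18\eta_c-4)>7/2$, so the numerical estimates are not asymptotic. We also obtain the equation of state, two universal amplitude combinations and the finite-size scaling form. The derivation uses the Coulomb-gas description of the BKT phase and the exact sine-Gordon free energy. For the lattice spin-wave model at weak coupling we prove the exponents rigorously, without either input, and we prove that the critical Binder cumulant tends to zero with the coupling.

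## I. Introduction

A two-dimensional system with six equivalent ordered states can melt in two steps. Between the two transitions lies a Berezinskii-Kosterlitz-Thouless (BKT) phase [1], in which the order-parameter correlation decays as $r^{-\eta}$ with $1/9\le\eta\le1/4$ [2]. The triangular Ising antiferromagnet with ferromagnetic second-neighbor coupling (the TIAFF model) is a standard example [3–5].

In spin-crossover (SC) materials the two Ising states are high-spin (HS) and low-spin (LS) molecules of different sizes, which also interact through the strain of the lattice. Nishino and Miyashita [6] added this interaction to the TIAFF model. They found that the upper BKT transition at $T_{c1}$ survives, while the lower one at $T_{c2}$ is replaced by a second-order transition in the uniform magnetization. Their Monte Carlo estimates were $\nu\simeq1.8$, $\eta_m\simeq1.15$, $\beta\simeq1$ and $\gamma\simeq1.53$, with a Binder cumulant near $0.27$. Here $\eta_m$ is defined by the decay $L^{-\eta_m}$ of the mean square magnetization per site with the system size. An infinite-range ferromagnetic interaction gave the same values. To our knowledge they have been neither derived nor revised.

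Three lines of earlier work bear on the problem. (I) Homogeneous strain generates an infinite-range interaction [7], which gives unfrustrated SC models mean-field exponents [8,9]. The general effect of such interactions on critical points was studied in Ref. [10]. (II) Damle [11] showed that the uniform susceptibility of short-range triangular antiferromagnets diverges in the part $\eta<2/9$ of the BKT phase. Simulations of a related model confirm this [12]. (III) Sine-Gordon models with a self-consistently determined coupling are familiar from the Peierls instability of quantum chains [13,14].

In this work we show that the end point lies in the remaining window $2/9<\eta_c<1/4$. It is controlled there by a singularity that is only subleading in the short-range model. The exponents are

$$
\gamma=1,\quad \nu=\frac1{9\eta_c-2},\quad \beta=\frac{4-9\eta_c}{18\eta_c-4},\quad \delta=\frac{9\eta_c}{4-9\eta_c},\quad \eta_m=4-9\eta_c, \tag{1}
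$$

where $\eta_c$ varies with the strength of the interaction.

Section II gives exact relations for the lattice models. Section III treats the short-range model in a weak field, Sec. IV locates the end point, and Sec. V derives its critical behavior. Sections III–V are a field-theoretical derivation whose two published inputs are stated in Sec. III. Section VI is a mathematical proof of Eq. (1) for the spin-wave model at weak coupling. Section VII summarizes the results.

## II. Model and method

### A. Elastic and infinite-range interactions

We take $N=L^2$ molecules on a periodic triangular lattice at zero pressure, with $\sigma_i=1$ for HS and $\sigma_i=-1$ for LS. The model of Ref. [6] is $\mathcal H_{\rm I}+\mathcal H_{\rm el}$, where

$$
\mathcal H_{\rm I}=-J_1\sum_{\langle ij\rangle}\sigma_i\sigma_j-J_2\sum_{\langle\langle ij\rangle\rangle}\sigma_i\sigma_j,\qquad
\mathcal H_{\rm el}=\frac k2\sum_{\langle ij\rangle}\big[r_{ij}-R(\sigma_i)-R(\sigma_j)\big]^2 \tag{2}
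$$

and $J_1<0<J_2$. We write $M=\sum_i\sigma_i$, $m=M/N$ and $\Delta=R(1)-R(-1)$.

We work in the harmonic approximation, in which the distance $r_{ij}$ is linear in the displacements and the HS–LS symmetry is exact. The displacements can then be integrated out, as in Ref. [9]. We recall the calculation in a compact form.

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit bond vectors that sum to zero, and put $\vartheta_a=\mathbf q\cdot\mathbf e_a/2$. For $\mathbf q\neq0$ the Fourier component of the mismatch on bonds of direction $a$ is

$$
2i\sin\vartheta_a\;\mathbf e_a\cdot\mathbf u_{\mathbf q}-\Delta\cos\vartheta_a\;\sigma_{\mathbf q}.
$$

The displacement $\mathbf u_{\mathbf q}$ relaxes this three-component vector except along the direction $(1/\sin\vartheta_a)_{a=1,2,3}$. Since $\sum_{a<a'}\cot\vartheta_a\cot\vartheta_{a'}=1$, the remaining energy is $k\Delta^2|\sigma_{\mathbf q}|^2/2N$ times

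$$
\frac{(\sum_a\cot\vartheta_a)^2}{\sum_a\sin^{-2}\vartheta_a}=1-w(\mathbf q),\qquad w(\mathbf q)=\Big(\sum_a\sin^{-2}\vartheta_a\Big)^{-1}.
$$

At $\mathbf q=0$ a uniform dilation relaxes the mismatch completely. Using $\sum_{\mathbf q}|\sigma_{\mathbf q}|^2=N^2$, we obtain, up to a constant,

$$
\mathcal H_{\rm el}\to-\frac{k\Delta^2}{2N}M^2-\frac{k\Delta^2}{2N}\sum_{\mathbf q}w(\mathbf q)|\sigma_{\mathbf q}|^2. \tag{3}
$$

The function $w$ is smooth for $\mathbf q\ne0$ and is $O(q^2)$ at the origin. It describes an $r^{-4}$ interaction, whose tail is irrelevant in the BKT phase.

The elastic model and the long-range interaction (LRI) model of Ref. [6] therefore have the common form

$$
\mathcal H=\mathcal H_0-\frac{J}{2N}M^2. \tag{4}
$$

We call $\mathcal H_0$ the reference model. For the LRI model it is $\mathcal H_{\rm I}$. For the elastic model it also contains the $w$ term, and $J=k\Delta^2$. The parameters of Ref. [6] give $J=0.036$, close to the value $0.042$ fitted there.

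### B. Auxiliary field

Put $K=J/T$, and let $H$ be an applied field divided by $T$. Let $Z_L(h)=\langle e^{hM}\rangle_0$, the average being taken in the reference model. A Hubbard-Stratonovich transformation introduces a single real variable $h$ with weight

$$
W(h)=e^{-N(h-H)^2/2K}\,Z_L(h). \tag{5}
$$

For given $h$, the spins follow the reference model in the field $h$. For given spins, $h$ is Gaussian with mean $H+Km$ and variance $K/N$.

Define $X_L=\langle M^2\rangle/N$ and $U_4(M)=1-\langle M^4\rangle/3\langle M^2\rangle^2$. Independent Gaussian noise changes only the second cumulant, so

$$
\langle m\rangle=\frac{\langle h\rangle-H}{K},\qquad X_L+\frac1K=\frac{N\langle h^2\rangle}{K^2},\qquad U_4(M)=\Big(1+\frac1{KX_L}\Big)^2U_4(h), \tag{6}
$$

where the last two relations are for $H=0$. As $L\to\infty$, $h$ concentrates at the maxima of

$$
\Phi(h)=p(h)-\frac{(h-H)^2}{2K},\qquad p(h)=\lim_{L\to\infty}\frac{\ln Z_L(h)}N. \tag{7}
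$$

The free energy per site differs from that of the zero-field reference model by $f_s=-T\max\Phi$.

### C. A sum rule

Differentiating the Boltzmann weight with respect to $K$ at $H=0$ gives $\partial_KX_L=(\langle M^4\rangle-\langle M^2\rangle^2)/2N^2$. Equivalently, for every $L$,

$$
\frac{\partial}{\partial K}\frac1{X_L}=-\Big[1-\frac32U_4(M)\Big]. \tag{8}
$$

Suppose that ordinary finite-size scaling holds along a smooth line of end points in the $(T,K)$ plane. The left side then scales as $L^{(1-\gamma)/\nu}$, or tends to zero if the thermal scaling field is stationary in $K$. The right side tends to a finite nonzero limit whenever the critical cumulant is below $2/3$. Hence $\gamma=1$. Without any field theory, this shows that $\gamma\simeq1.53$ and $U_4\simeq0.27$ cannot both be asymptotic values.

## III. The reference model in a weak field

Our first input is the Coulomb-gas description of the BKT phase [2,4,11]. We choose the unit of length so that the area per site is one. The phase $\theta$ of the three-sublattice order, which has wave vector $\mathbf Q$, is a Gaussian field at long distances:

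$$
\mathcal A=\frac1{4\pi\eta}\int d^2r\,(\nabla\theta)^2,\qquad \sigma_j\simeq a_1\cos(\mathbf Q\cdot\mathbf r_j+\theta)+a\cos3\theta. \tag{9}
$$

Here $\eta(T)$ is smooth and increasing, and $a>0$. We normalize $\langle\cos3\theta(r)\cos3\theta(0)\rangle=\frac12r^{-2x}$ and use the abbreviations

$$
x=\frac{9\eta}2,\qquad y=2-x,\qquad\varepsilon=x-1,\qquad\delta=\frac xy. \tag{10}
$$

A uniform field adds $-ah\int\cos3\theta$ to the action, which gives the sine-Gordon model.

Our second input is the exact solution of that model. Its soliton mass $M_s$ [15] and the singular part of its pressure [16] are

$$
M_s=\frac{2\Gamma(\delta/2)}{\sqrt\pi\,\Gamma(\frac{1+\delta}2)}\left[\frac{\pi\Gamma(1-x/2)}{2\Gamma(x/2)}\,a|h|\right]^{1/y},\qquad p_{\rm sing}=\frac{M_s^2}4\tan\frac{\pi\delta}2. \tag{11}
$$

These formulas are collected in Ref. [17], whose parameters $\beta^2$, $\xi$ and $2\mu$ are our $x/2$, $\delta$ and $a|h|$.

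For $x>1$ the zero-field susceptibility $\chi=p''(0)$ is finite. Since $2/y=\delta+1$,

$$
p(h)=\tfrac12\chi h^2-B|h|^{\delta+1}[1+o(1)],\qquad B=-\frac{M_s^2}{4|h|^{\delta+1}}\tan\frac{\pi\delta}2. \tag{12}
$$

The corrections have the following sources, with $\xi\propto M_s^{-1}$ the correlation length.

- The anisotropy $\cos6\theta$ has dimension $18\eta$ and gives a relative correction $\xi^{2-18\eta}$. Higher gradients give $\xi^{-2}$.
- Vortices have dimension $1/(2\eta)$ and enter in pairs, giving $\xi^{4-1/\eta}$.
- The field shifts $\eta$ by $O(h^2)$, giving $h^2\ln|h|$.
- The analytic term $h^4$ is negligible because $\delta+1<16/7$.

All of these vanish as $h\to0$ when $2/9<\eta<1/4$.

In this window $1<\delta<9/7$, so the tangent is negative and **$B>0$**. The sign does not follow from scaling or symmetry. It would reverse at $x=4/3$, but vortices unbind first, at $x=9/8$.

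As $\varepsilon\to0^+$, the tail of the correlation function dominates $\chi$. Together with Eq. (11) this gives

$$
\chi=\frac{\pi a^2}{2\varepsilon}+O(1),\qquad B=\frac{\pi a^2}{4\varepsilon}+O(1). \tag{13}
$$

The poles cancel in Eq. (12), which checks the sign and normalization of $B$. We may write

$$
p(h)\simeq\tfrac12\chi h^2\big(1-|h/h_0|^{\delta-1}\big),\qquad h_0^{\delta-1}=\frac{\chi}{2B},
$$

where $h_0$ has a finite nonzero limit as $\varepsilon\to0$. At $\varepsilon=0$ this becomes $p\simeq\frac12\pi a^2h^2\ln|h_0/h|$.

## IV. Termination of the BKT phase

For $\eta\le2/9$, Sec. III gives $p(h)/h^2\to+\infty$ as $h\to0$. This is the divergence found in Ref. [11]. By Eq. (7), $h=0$ is then not a maximum of $\Phi$ for any $K>0$. The system magnetizes spontaneously, and the nonzero $h$ pins $\theta$. Thus an arbitrarily weak $J$ orders the entire range $1/9\le\eta\le2/9$.

For $\eta>2/9$ we omit an $h$-independent term and find

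$$
\Phi(h)\simeq\tfrac12\chi s\,h^2-B|h|^{\delta+1}+\frac{Hh}K,\qquad s=1-\frac1{K\chi}. \tag{14}
$$

At $H=0$ the state $h=0$ loses stability at $s=0$. Let $T_*$ be the temperature at which $\eta=2/9$. Equation (13) gives

$$
\frac{J\chi(T_{c2})}{T_{c2}}=1,\qquad \eta_c=\frac29+\frac{\pi a^2}{9T_*}J+O(J^2), \tag{15}
$$

with $a$ evaluated at $T_*$. The pole in $\chi$ also ensures that $s\propto T_{c2}-T$ with a nonzero coefficient when $J$ is small.

We must exclude a first-order transition at a higher temperature. Because $|m|\le1$, every maximum of $\Phi$ at $H=0$ has $|h|\le K$. For small $J$ this interval lies inside the weak-field range, which does not shrink as $\varepsilon\to0$ since $M_s$ and $h_0$ are regular there. As $B>0$, we have $\Phi(h)<0$ for all $h\ne0$ in the interval when $s\le0$. The transition is therefore continuous. Above $T_{c2}$ the local correlations are those of the reference model, so the transition at $T_{c1}$ remains of BKT type.

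For larger $J$ a first-order transition may intervene. Any continuous end point inside the BKT range still requires $s=0$, and hence $2/9<\eta_c<1/4$.

## V. Critical exponents at the low-temperature end point

### A. Thermodynamic limit

In this section all parameters except $s$ are evaluated at $T_{c2}$. Maximizing Eq. (14) gives the equation of state

$$
\frac HK=(\delta+1)B|h|^{\delta-1}h-\chi s\,h,\qquad h\simeq Km. \tag{16}
$$

At $s=0$ we have $m\propto H^{1/\delta}$, so $\delta$ is the exponent of the critical isotherm. At $H=0$ and $s>0$,

$$
|m|\simeq\frac{h_0}K\Big(\frac{2s}{\delta+1}\Big)^\beta,\qquad\beta=\frac1{\delta-1}=\frac y{2\varepsilon}. \tag{17}
$$

The susceptibility $\partial m/\partial H$ behaves as $\chi/|s|$ above $T_{c2}$ and as $\beta\chi/s$ below it. Thus $\gamma=1$, as the sum rule requires.

In the ordered phase there are no soliton bound states, because $\delta>1$. The correlation length is $\xi=1/(2M_s)\propto s^{-\beta/y}$, which gives $\nu=1/(2\varepsilon)$. The three-sublattice order parameter scales as $\xi^{-\eta_c/2}$, so it vanishes with its own exponent $\eta_c/(18\eta_c-4)$.

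At the maximum, $\Phi=\frac12(\delta-1)B|h|^{\delta+1}\propto s^{2\beta+1}$. Hence $2-\alpha=2\beta+1=2\nu$, and two-dimensional hyperscaling holds despite the infinite range of the interaction. The susceptibility amplitudes $\Gamma_\pm$ above and below $T_{c2}$, and the free energy below it, obey

$$
\frac{\Gamma_+}{\Gamma_-}=\frac1\beta,\qquad-\frac{f_s\xi^2}T\to\frac1{32\beta}\cot\frac\pi{2\beta}. \tag{18}
$$

### B. Finite-size scaling

On a torus, Eq. (12) takes the scaling form

$$
Z_L(h)\simeq e^{N\chi h^2/2}\mathcal Z(z),\qquad z=ahL^y.
$$

Here $\mathcal Z$ is the sine-Gordon partition function on the torus of unit area. Its only short-distance divergence for $x<3/2$ is the term quadratic in $h$, which has been absorbed in $\chi$. Equation (5) at $H=0$ becomes

$$
W\simeq\exp\Big(\frac{\chi}{2a^2}\,sL^{2\varepsilon}z^2\Big)\mathcal Z(z). \tag{19}
$$

At large $|z|$, $\ln\mathcal Z\simeq-B|z/a|^{\delta+1}$, so this weight is normalizable.

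The critical window has width $L^{-2\varepsilon}$, in agreement with the bulk value of $\nu$. Inside it $M\simeq L^xz/(aK)$, which gives $\eta_m=4-2x$. This completes the derivation of Eq. (1).

At $s=0$ the order-parameter distribution is proportional to $\mathcal Z$ itself. Its tail exponent $\delta+1$ lies between $2$ and $16/7$, far from the mean-field value $4$. The magnetization per site has finite-size dimension $2-x$ instead of $x$. The same exchange of dimensions is known from double-trace perturbations of large-$N$ field theories [18].

### C. Comparison with the simulations

| Exponent | Estimate in Ref. [6] | Range given by Eq. (1) |
|---|---|---|
| $\gamma$ | $1.53$ | $\gamma=1$ |
| $\nu$ | $1.8$ | $4<\nu<\infty$ |
| $\beta$ | $1.0$ | $7/2<\beta<\infty$ |
| $\eta_m$ | $1.15$ | $7/4<\eta_m<2$ |

Large finite-size effects are to be expected. Equation (6) contains corrections of relative order $L^{-1/\nu}$. Between $L=12$ and $L=72$, the sizes used to estimate $\eta_m$, this factor changes by less than $6^{1/4}\approx1.6$. In addition, $\beta>7/2$ and $\nu>4$ make the upper part of the ordered phase hard to distinguish from the BKT phase.

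We have not calculated the effective exponents at these sizes. The theory can be tested without them: measuring $\chi$ and $\eta$ in the TIAFF model alone fixes $T_{c2}$ and every exponent of the LRI model through Eqs. (15) and (1).

## VI. Proof for the spin-wave model

### A. Statement

We now consider the lattice version of Eq. (9), with no vortices or six-fold anisotropy. Real variables $\phi_i$, standing for $3\theta_i$, are placed on the $L\times L$ triangular torus with unit bond length and $L\ge3$. Their reference weight is

$$
\exp\Big[-\frac1{2b}\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2\Big],\qquad b=4\sqrt3\,\pi x,
$$

and their spatial mean is uniform on $[0,2\pi)$. We set $M=\sum_i\cos\phi_i$ and multiply the weight by $\exp(KM^2/2N+HM)$. Equations (5) and (6) continue to hold.

Let $G(r)=\langle\cos(\phi_0-\phi_r)\rangle_0$ on the infinite lattice, and let $\chi=\frac12\sum_rG(r)$. Define $y,\varepsilon,\delta,s,\beta$ by Eqs. (10), (14) and (17). We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

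**Theorem.** *There is $\varepsilon_0\in(0,1/8]$ such that the following hold for $0<\varepsilon\le\varepsilon_0$.*

*(i) For $H=0$, $-1\le s\le1/2$ and all $L$,*

$$
X_L+\frac1K\asymp\begin{cases}|s|^{-1},&s\le-L^{-2\varepsilon},\\ L^{2\varepsilon},&|s|\le L^{-2\varepsilon},\\ L^2s^{2\beta},&s\ge L^{-2\varepsilon}.\end{cases} \tag{20}
$$

*(ii) For $s=0$ and small $H>0$, every limit point of $\langle m\rangle$ as $L\to\infty$ is $\asymp H^{1/\delta}$.*

*(iii) For $s=H=0$, $\limsup_{L\to\infty}|U_4(M)|\le C\varepsilon^2$, where $C$ is an absolute constant.*

*The constants in (i) and (ii) depend only on $\varepsilon$ and are locally uniform in it.*

Equation (20) gives $\gamma$, $\eta_m$, $\beta$ and the finite-size exponent $\nu$, and part (ii) gives $\delta$. All agree with Eq. (1). Part (iii) shows that the critical cumulant does not have the fixed value $0.27$.

To use temperature as the parameter, take $x\propto T$ and $K=J/T$. Since $-\ln G$ is proportional to $x$, $\chi$ has a strictly negative derivative for $x>1$, and it diverges at $x=1$. For small $J$ there is therefore exactly one zero of $s$ with $0<\varepsilon<\varepsilon_0$, and $s\asymp T_{c2}-T$ near it.

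### B. Estimate of the partition function

In this subsection $c$ and $C$ are positive constants independent of $L$ and of $x\in(1,9/8]$.

**Lemma.** *There is an absolute constant $u_0>0$, and for each $L$ and $\tau\in[1,L^2]$ there is a number $\chi_\tau$, with $\chi_1=0$, such that*

$$
\Big(\frac c\varepsilon-C\Big)\tau^{-\varepsilon}\le\chi-\chi_\tau\le\frac C\varepsilon\,\tau^{-\varepsilon}. \tag{21}
$$

*For real $h$ with $|h|\tau^{y/2}\le u_0$,*

$$
\big|\ln Z_L(h)-\tfrac12N\chi_\tau h^2\big|\le CN/\tau. \tag{22}
$$

*For $\tau=L^2$ and complex $h$ with $|h|L^y\le u_0$,*

$$
\big|Z_L(h)\,e^{-N\chi_\tau h^2/2}\big|\le C. \tag{23}
$$

The proof uses the scale-dependent Mayer expansion of Brydges and Kennedy [19]; see also Ref. [20]. We give the estimates in full because their uniformity as $\varepsilon\to0$ is essential.

*Step 1: covariances.* Put $\tau=1+t$ and $\lambda(\mathbf q)=2\sum_a(1-\cos\mathbf q\cdot\mathbf e_a)$. Let $\bar P_t$ be the heat kernel of the infinite lattice, with Fourier transform $e^{-t\lambda}$. It obeys the standard estimates

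$$
\bar P_t(r)+\sqrt\tau\,|\nabla\bar P_t(r)|\le\frac C\tau e^{-|r|/\sqrt\tau},\qquad b\bar P_t(0)=\frac x\tau+O(\tau^{-2}). \tag{24}
$$

The first follows by shifting $\mathbf q$ in the Fourier integral by an imaginary vector of length $\tau^{-1/2}$. The second follows from $\lambda=\frac32q^2+O(q^4)$. In

$$
-\ln G(r)=b\int_0^\infty[\bar P_t(0)-\bar P_t(r)]\,dt
$$

we split the integral at $t=|r|^2$ and obtain $G(r)\asymp(1+|r|)^{-2x}$.

Let $P_t$ be the periodization of $\bar P_t$, and define

$$
\mathcal C_t(r)=b\int_0^tP_{t'}(r)\,dt',\qquad\zeta=e^{-\mathcal C_t(0)/2},\qquad g(r)=\zeta^2\big(e^{\mathcal C_t(r)}-1\big),\qquad\chi_\tau=\tfrac12\sum_rg(r).
$$

Both $\mathcal C_t$ and $g$ are nonnegative, and $\sum_r\mathcal C_t(r)=bt$. For $\tau\le L^2$, Eq. (24) gives $\zeta^2\asymp\tau^{-x}$. With $|r|$ the distance on the torus, it also gives

$$
\begin{aligned}
g(r)+\zeta^2&=G(r)\big[1+O(|r|/\sqrt\tau)\big]&&\text{for }|r|<\sqrt\tau/2,\\
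g(r)&\le C\zeta^2\mathcal C_t(r)&&\text{for }|r|\ge\sqrt\tau/2.
\end{aligned} \tag{25}
$$

For the first line, compare $\mathcal C_t(0)-\mathcal C_t(r)$ with $-\ln G(r)$ using the gradient bound. Times larger than $t$ contribute $O(|r|/\sqrt\tau)$, and periodic images contribute $O(|r|/L)$. The second line holds because $\mathcal C_t(r)\le C$ in that range.

Summing Eq. (25) and using $x\le9/8$, we get

$$
\sum_rg(r)\min\Big(1,\frac{|r|}{\sqrt\tau}\Big)\le C\tau^{-\varepsilon} \tag{26}
$$

and

$$
\chi-\chi_\tau=\frac12\sum_{|r|\ge\sqrt\tau/2}G(r)+O(\tau^{-\varepsilon}).
$$

The last sum runs over the infinite lattice and is $\asymp\tau^{-\varepsilon}/\varepsilon$. This proves Eq. (21).

*Step 2: short-distance fluctuations.* Modulo $2\pi$ we can write $\phi=\omega+\psi$ with independent fields. The field $\omega$ is Gaussian with covariance $\mathcal C_t$. The field $\psi$ is a uniform random angle plus a Gaussian field with covariance $b\int_t^\infty(P_{t'}-1/N)\,dt'$. Then $Z_L=\mathbb E_\psi e^{V(\psi)}$, where

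$$
V(\psi)=\ln\mathbb E_\omega e^{h\sum_i\cos(\psi_i+\omega_i)}=\sum_{n\ge1}\frac{(h/2)^n}{n!}\sum_{|I|=n}v_t(I)\,e^{i\sum_je_j\psi(r_j)}. \tag{27}
$$

Here $I$ is a list of $n$ positions $r_j$ and charges $e_j=\pm1$, and $v_t(I)$ is the joint cumulant of the variables $e^{ie_j\omega(r_j)}$.

Put $\rho_I(r)=\sum_{j\in I}e_jP_{t/2}(r-r_j)$. The joint moment of these variables has logarithmic $t$-derivative $-\frac b2(\rho_I,\rho_I)$, where the bracket is the $\ell^2$ scalar product. Passing to cumulants gives [19]

$$
\partial_tv_t(I)=-\frac b2(\rho_I,\rho_I)\,v_t(I)-\frac b2\sum_{I=I'\sqcup I''}(\rho_{I'},\rho_{I''})\,v_t(I')\,v_t(I''). \tag{28}
$$

The sum is over ordered splittings into nonempty parts, and $v_0(I)=0$ for $n\ge2$. Define

$$
A_n=\frac1{Nn!}\sum_{|I|=n}|v_t(I)|,\qquad D_n=\frac1{Nn!}\sum_{|I|=n}|v_t(I)|\,\|\rho_I\|_1\le nA_n.
$$

The first term of Eq. (28) only damps. Translation invariance gives $\sum_{|I|=n}|v_t(I)\rho_I(r)|=n!D_n$ for every $r$. Integrating Eq. (28) therefore yields

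$$
A_n(t)\le\frac b2\sum_{l=1}^{n-1}\int_0^tD_l(t')D_{n-l}(t')\,dt',\qquad n\ge2. \tag{29}
$$

We claim that $D_n\le d_n\tau^{ny/2-1}$ with $d_n\le C^n$.

For $n=1$, $A_1=D_1=2\zeta\le C\tau^{y/2-1}$.

For $n=2$, equal charges at separation $r$ have $|v_t|\le\zeta^2\mathcal C_t(r)$, whose sum over $r$ is at most $C\tau^{y-1}$. Opposite charges have $v_t=g(r)$, and Eq. (24) gives $\|\rho_I\|_1\le C\min(1,|r|/\sqrt\tau)$. Equation (26) then shows that $D_2\le C\tau^{y-1}$.

For $n\ge3$ we have $ny/2-1\ge5n/48$, because $y\ge7/8$. The integral in Eq. (29) thus supplies a factor $O(1/n)$, which compensates the factor $n$ in $D_n\le nA_n$. The induction closes with $d_n=C\sum_ld_ld_{n-l}$. This is the Catalan recursion, whose solutions grow at most exponentially. The claim follows, and $A_n$ obeys the same bound for $n\ge3$.

The series (27) therefore converges absolutely for complex $h$ with $|h|\tau^{y/2}\le u_0$, if $u_0$ is small. By analyticity, its exponential equals the $\omega$-average throughout this disc. Separating the neutral pairs, we obtain, uniformly in $\psi$,

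$$
V=\tfrac12N\chi_\tau h^2-\tfrac14h^2Y(\psi)+O(N/\tau),\qquad Y=\sum_{i,r}g(r)\big[1-\cos(\psi_i-\psi_{i+r})\big]\ge0. \tag{30}
$$

*Step 3: long-distance fluctuations.* For real $h$, the upper bound in Eq. (22) follows from $Y\ge0$. For the lower bound, note that

$$
\mathbb E(\psi_0-\psi_r)^2=\frac{2b}N\sum_{\mathbf q\ne0}\frac{1-\cos\mathbf q\cdot r}{\lambda}\,e^{-t\lambda}\le C|r|^2P_t(0)\le\frac{C|r|^2}\tau.
$$

Equation (26) and $y+\varepsilon=1$ give $h^2\,\mathbb EY\le CNh^2\tau^{-\varepsilon}\le CN/\tau$. Jensen's inequality completes the proof of Eq. (22).

Finally let $\tau=L^2$. We have $\sum_i(\psi_i-\psi_{i+r})^2\le C|r|^2\|\nabla\psi\|_2^2$, and Eq. (26) gives $\sum_rg(r)|r|^2\le CL^{2y}$. Hence $|h|^2Y\le Cu_0^2\|\nabla\psi\|_2^2$.

The variable $\|\nabla\psi\|_2^2$ is a sum of squares of independent standard Gaussians with weights $be^{-t\lambda(\mathbf q)}$. These weights add up to at most $bNP_t(0)\le C$. For sufficiently small $u_0$ the exponential moment $\mathbb Ee^{|h|^2Y/4}$ is therefore bounded, and Eq. (30) gives Eq. (23). ∎

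### C. Proof of the theorem

In this subsection put $z=hL^y/u_0$ and $F(z)=\max(z^2,|z|^{\delta+1})$. At $H=0$ the weight (5) is

$$
W=e^{Sz^2-E(z)},\qquad S=\tfrac12\chi u_0^2\,sL^{2\varepsilon},\qquad E=\tfrac12N\chi h^2-\ln Z_L(h).
$$

For $|h|\le u_0$, apply the lemma with $\tau=\min\{L^2,(u_0/|h|)^{2/y}\}$. Then $Nh^2\tau^{-\varepsilon}=u_0^2F(z)$ and $N/\tau\le1+F(z)$. If $\varepsilon_0$ is small, the term $c/\varepsilon$ in Eq. (21) dominates the errors, and

$$
\frac c\varepsilon F(z)-C\le E(z)\le\frac C\varepsilon F(z)+C\qquad(|z|\le L^y). \tag{31}
$$

The lower bound is the rigorous counterpart of $B>0$.

Equation (21) at $\tau=1$ gives $\chi\asymp1/\varepsilon$. Since $K\le2/\chi$, we can also arrange that $4K\le u_0$. The bound $Z_L\le e^{N|h|}$ then gives

$$
W\le e^{-Nh^2/4K}\le\min\big(e^{-|S|z^2/4},\,e^{-cz^2/\varepsilon}\big)\qquad(|z|\ge L^y). \tag{32}
$$

*Proof of (i).* Constants may now depend on $\varepsilon$.

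If $S\le-1$, then $W\ge c$ for $|z|\le|S|^{-1/2}$, and $W\le Ce^{-|S|z^2/4}$ everywhere. Thus $\langle z^2\rangle\asymp1/|S|$.

If $S$ lies in a fixed bounded interval, then $W\ge c$ for $|z|\le1$, and $W\le Ce^{-cz^2}$ everywhere. Thus $\langle z^2\rangle\asymp1$.

If $S$ is large, put $z=S^\beta v$ and $\Omega=S^{2\beta+1}$. Then $Sz^2=\Omega v^2$ and $|z|^{\delta+1}=\Omega|v|^{\delta+1}$. For a sufficiently small $v_1$ and a sufficiently large $v_2$, Eqs. (31) and (32) give

$$
\begin{aligned}
\ln W&\ge\Omega v_1^2/2-C&&\text{for }v_1\le|v|\le2v_1,\\
\ln W&\le\Omega v_1^2/4+C&&\text{for }|v|\le v_1/2,\\
\ln W&\le-\Omega v^2/4+C&&\text{for }|v|\ge v_2.
\end{aligned}
$$

The first range lies within $|z|\le L^y$ because $S^\beta\le CL^y$. The weight and its second moment are therefore concentrated on $v_1/2\le|v|\le v_2$, and $\langle z^2\rangle\asymp S^{2\beta}$.

By Eq. (6), $X_L+1/K=(u_0/K)^2L^{2\varepsilon}\langle z^2\rangle$. Since $2\varepsilon(2\beta+1)=2$, the three cases give Eq. (20).

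*Proof of (ii).* The field multiplies $W$ by $e^{NhH/K}$, apart from a constant factor that we drop. For $|h|\le u_0$, Eq. (31) gives

$$
\frac{hH}K-C|h|^{\delta+1}-\frac CN\le\frac{\ln W}N\le\frac{hH}K-c|h|^{\delta+1}+\frac CN.
$$

For $|h|>u_0$ and $H\le u_0/8$, we have $N^{-1}\ln W\le-h^2/8K$.

The lower bound exceeds $cH^{1+1/\delta}-C/N$ on an interval of $h$. The upper bounds are smaller by a fixed margin unless $c'H^{1/\delta}\le h\le C'H^{1/\delta}$. The weight concentrates on this range as $N\to\infty$. Since $\delta>1$, the first relation in Eq. (6) proves (ii).

*Proof of (iii).* Here all constants are again absolute. At $s=0$ write $W=e^{-\Lambda z^2}f(z)$, where

$$
\Lambda=\tfrac12(\chi-\chi_{L^2})\,u_0^2L^{2\varepsilon}\asymp1/\varepsilon
$$

and $f$ is the function in Eq. (23). It is even, analytic and bounded in the unit disc, with $f(0)=1$. Cauchy's estimates give $\ln f=f_2z^2+O(z^4)$ on a fixed interval around zero, with $|f_2|\le C$. Outside that interval, $W\le Ce^{-cz^2/\varepsilon}$ by Eqs. (31) and (32).

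The second and fourth moments of $z$ therefore equal those of the Gaussian weight $e^{-(\Lambda-f_2)z^2}$ up to factors $1+O(\varepsilon^2)$. Thus $U_4(h)=O(\varepsilon^2)$. Since $X_L\to\infty$ by (i), the last relation in Eq. (6) proves (iii). ∎

## VII. Summary

We have determined how an elastic or infinite-range interaction terminates the BKT phase of a triangular SC system. Any nonzero coupling removes the part $\eta\le2/9$ of the phase. For weak coupling the transition is continuous and occurs where $J\chi/T=1$. It is governed by the nonanalytic term $|h|^{4/(4-9\eta_c)}$ in the free energy, whose coefficient we obtained explicitly. The result is a line of critical points with the exponents (1) and the amplitude relations (18).

This confirms the second-order, non-mean-field transition found by Nishino and Miyashita, and it replaces their single set of numerical exponents by an exact one-parameter family. For the LRI model and the harmonic elastic model, the derivation rests on the Coulomb-gas description and the sine-Gordon solution. For the lattice spin-wave model at weak coupling, the exponents are proved.
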